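\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\PSU}{PSU}

\def\GG{{\mathbb G}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\kk{{\mathfrak k}}
\def\fl{{\mathfrak l}}
\def\LL{{\mathfrak L}}
\def\VV{{\mathcal V}}
\def\NN{{\mathcal N}}

\begin{document}
\title[Infinite transitivity without special automorphisms]{Infinite transitivity without\\ special automorphisms}
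\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14R20, 14P05; \ Secondary 14J50, 14M17, 58D05}
\keywords{Real algebraic variety, polynomial automorphism, transitivity, rigidity, volume-preserving diffeomorphism}

\begin{abstract}
We show that over the real numbers infinite transitivity need not come from actions of algebraic groups. In every dimension at least $4$ we construct a smooth quasiaffine real variety whose automorphism group is infinitely transitive on the real locus, although every locally finite automorphism has finite order. The real locus is compact. We also prove that the polynomial automorphisms of many compact homogeneous spaces, such as $S^2\times S^2$ and $\SO(7)$, act infinitely transitively and approximate every volume-preserving diffeomorphism that is isotopic to the identity through such diffeomorphisms.
\end{abstract}

\maketitle

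\section{Introduction}

A group acts on a set \emph{infinitely transitively} if every bijection between two finite subsets is induced by an element of the group. In affine geometry this property is normally obtained from actions of the additive group $\GG_a$. These generate the special automorphism group $\SAut(X)$. If $X$ is a quasiaffine variety of dimension at least $2$ over an algebraically closed field of characteristic zero, then transitivity of $\SAut(X)$ implies its infinite transitivity \cite{AFKKZ,FKZ}.

Arzhantsev \cite{Ar} asked whether there is any other mechanism. He proved that there is none when $X$ carries a nontrivial action of $\GG_a$ or $\GG_m$, and conjectured that this assumption can be dropped \cite[Conjecture~1]{Ar}. The remaining case is his Problem~1: can $\Aut(X)$ be infinitely transitive if all locally finite automorphisms of $X$ have finite order? Here an automorphism is \emph{locally finite} if the images of each regular function under its powers span a finite dimensional space. Recently Perepechko \cite{Pe} proved that the neutral component of the automorphism group of an affine variety without $\GG_a$-actions is a torus. Hence an affine variety with no action of $\GG_a$ or $\GG_m$ has countably many automorphisms, and the answer is negative for affine varieties over uncountable algebraically closed fields.

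We study the same question over $\RR$. Infinitely transitive actions on real affine varieties were constructed in \cite{KuM}, again from $\GG_a$-actions. That method cannot apply to a variety whose real locus is compact and Zariski dense. Indeed, a bounded Laurent polynomial is constant, so such a variety has no nontrivial action of $\GG_a$ or of the split torus $\GG_m$. The known transitivity and approximation theorems in the compact case use larger groups. They concern birational diffeomorphisms \cite{HM,KM}, which may have poles at complex points, or flows of polynomial vector fields \cite{JC}, which are transcendental in general. See also \cite{DHKW} for approximation by holomorphic automorphisms. Polynomial automorphisms can be very scarce: Totaro \cite{To} proved that those of the sphere $S^n$ are linear when $n$ is a power of $2$. To our knowledge, no compact real affine variety of positive dimension with an infinitely transitive automorphism group has been described.

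We obtain two results. Theorem~\ref{thom} deals with products of flag manifolds, of symmetric spaces and of compact groups, and with two series of compact simple groups. For these spaces the polynomial automorphisms act infinitely transitively. Moreover, the volume is the only obstruction to approximating a smooth isotopy by polynomial automorphisms.

Theorem~\ref{tmain} removes the compact algebraic groups that still act in these examples. For every $n\ge4$ it gives a smooth quasiaffine real variety $X$ of dimension $n$ such that $\Aut(X)$ is infinitely transitive on $X(\RR)$ and all locally finite automorphisms have finite order. For $n=4$ the real locus is $S^2\times S^2$. Thus over $\RR$ Arzhantsev's problem has a positive answer in its strongest form, and the analogue of his conjecture is false. We do not decide the conjecture as originally stated, over algebraically closed fields.

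Several of our tools are classical. The shears of Section~\ref{s2} are compact analogues of the replicas of \cite{AFKKZ}; Totaro \cite{To} already observed that non-simple compact groups can have infinite dimensional groups of polynomial automorphisms. The passage from brackets to bivector fields in Section~\ref{s3} follows Kaliman and Kutzschebauch \cite{KK}. Working with automorphisms that fix a subvariety of codimension at least two goes back to Gromov and Winkelmann, see \cite{FKZ}. There one multiplies a $\GG_a$-action by an invariant function vanishing on the subvariety. This is impossible for a compact group, and Lemma~\ref{lconic} provides a substitute. The theorems are proved in Section~\ref{s4}, and Section~\ref{s5} lists some questions.

\section{Polynomial maps and shears} \label{s2}

Let $G$ be a compact connected semisimple Lie group, $H$ a closed subgroup, and $M=G/H$. We write $\RR[M]$ for the algebra of smooth functions on $M$ whose $G$-translates span a finite dimensional space. If $M$ is realized as an orbit in a real representation of $G$, these functions are the restrictions of polynomials. The variety $X_M=\Spec\RR[M]$ is the quotient of the corresponding real algebraic groups. It is smooth and geometrically irreducible, and $X_M(\RR)=M$; see \cite{IS}. A map between two such spaces is \emph{polynomial} if it comes from a morphism of these varieties. We put $\Aut(M)=\Aut(X_M)$.

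Spaces of smooth functions, tensor fields and diffeomorphisms carry the $C^\infty$-topology. By the Peter--Weyl Theorem, $\RR[M]$ is dense in $C^\infty(M)$. The isotypic components of the spaces of functions and of vector fields are finite dimensional. Projecting to these components, we obtain the following principle:
\begin{equation} \label{pw}
\parbox{0.85\textwidth}{if $U\subseteq U'$ are $G$-stable spaces of polynomial functions, or of polynomial vector fields, and $U$ is uniformly dense in $U'$, then $U=U'$.}
\end{equation}
Let $\mu$ be a $G$-invariant volume density on $M$. The group $\pi_1(M)$ is finite, so $H_1(M,\RR)=0$.

\begin{lemma} \label{lbasic}
\begin{enumerate}
\item[(i)] A $G$-stable unital subalgebra of $\RR[M]$ that separates the points of $M$ equals $\RR[M]$.
\item[(ii)] Every element of $\Aut(M)$ preserves $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from the Stone--Weierstrass Theorem and \eqref{pw}.

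The compact group $H$ acts by $\pm1$ on the top exterior power of the tangent space at the base point. So $\mu^2$ is a nowhere vanishing algebraic section of the square of the canonical bundle of $X_M$. An automorphism multiplies this section by a unit of $\RR[M]\subseteq\RR[G]$. Invertible regular functions on a connected semisimple algebraic group are constant. Comparing total volumes, we see that the constant is $1$.
\end{proof}

Let $B$ be another homogeneous space as above, and let $L$ be a compact connected Lie group with simple Lie algebra $\fl$. Polynomial maps $B\to L$ form a group $\Pol(B,L)$ under pointwise multiplication. We say that $B$ is \emph{separated by $L$} if the maps $\Ad\varphi\colon B\to\End(\fl)$, $\varphi\in\Pol(B,L)$, separate the points of $B$.

\begin{lemma} \label{lgauge}
Assume that $B$ is separated by $L$. Let $V\subseteq C^\infty(B,\fl)$ be a linear subspace stable under $\Ad\varphi$ for all $\varphi\in\Pol(B,L)$. If the elements of $V$ have no common zero, then $V$ is dense.
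\end{lemma}

\begin{proof}
The representation of $L$ in $\fl$ is absolutely irreducible, so the constant maps $\Ad l$, $l\in L$, span $\End(\fl)$. Multiplying by matrix units, we see that the operators $\Ad\varphi$ generate the associative algebra $A\otimes\End(\fl)$, where $A$ is generated by their matrix entries. Lemma~\ref{lbasic}~(i) gives $A=\RR[B]$. Hence the closure of $V$ is a module over $C^\infty(B)\otimes\End(\fl)$. Its elements have no common zero, and a partition of unity finishes the proof.
\end{proof}

Suppose that $L$ acts polynomially on $M$ and that $\pi\colon M\to B$ is an $L$-invariant polynomial map. Every $\varphi\in\Pol(B,L)$ defines a \emph{shear}
$$
s_\varphi(x)=\varphi(\pi(x))\cdot x,
$$
and $\varphi\mapsto s_\varphi$ is a homomorphism to $\Aut(M)$. For $v\in C^\infty(B,\fl)$ let $\widetilde v$ be the vector field with flow $x\mapsto\exp(\tau v(\pi(x)))\cdot x$. Conjugating this flow, we get
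\begin{equation} \label{conj}
(s_\varphi)_*\widetilde v=\widetilde{(\Ad\varphi)v}.
\end{equation}

We need two sources of separated spaces. Let $K$ be a compact connected simple Lie group with trivial center. We call $K/H$ \emph{admissible} if $H\ne K$ and $H$ is the subgroup of common fixed points of a set of continuous automorphisms of $K$. Examples are the group $K$ itself, the symmetric spaces $K/K^\sigma$ for involutions $\sigma$, and all flag manifolds, where $H$ is the centralizer of a torus. In particular, $S^2$ and $\SO(3)$ are admissible for $K=\SO(3)$.

\begin{lemma} \label{ladm}
A product of admissible spaces of $K$ is separated by $K$.
\end{lemma}

\begin{proof}
It suffices to treat one factor $K/H$. If an automorphism $\sigma$ fixes $H$ pointwise, then $gH\mapsto g\sigma(g)^{-1}$ is a polynomial map to $K$. Its values at $gH$ and $g'H$ agree exactly when $\sigma$ fixes $g^{-1}g'$. So these maps separate points. It remains to note that $\Ad$ is faithful.
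\end{proof}

For the second source we assume that
\begin{equation} \label{range}
\FF=\RR,\ m\ge6,\ m\not\equiv1\ (\mathrm{mod}\ 8),
\quad\text{or}\quad
\FF=\CC,\ m\ge4,\ m\not\equiv1\ (\mathrm{mod}\ 4).
\end{equation}

\begin{lemma} \label{lhopf}
Under assumption \eqref{range}, the projective space $\PP(\FF^m)$ is separated by $L=\SO(m-1)$ in the real case and by $L=\SU(m-1)$ in the complex case.
\end{lemma}

\begin{proof}
We use the Hopf construction, cf. \cite{Wo}. An integer $N\ge6$ with $N\not\equiv1\pmod 8$ can be written as $N=r+as$ with $a\in\{4,8\}$, $2\le r\le a$ and $s\ge1$. Let $A$ be the algebra of quaternions or of octonions, of dimension $a$, and let $U\subseteq A$ be a subspace of dimension $r$. The quadratic map
$$
U\oplus A^s\to\RR\oplus A^s,\qquad (u,w)\mapsto(|u|^2-|w|^2,\,2uw),
$$
sends $S^{N-1}$ onto $S^{as}\subseteq S^{N-2}$.

In the real case we take $N=m$. The map is even, so it descends to $\PP(\RR^m)$. In the complex case we take $N=2m-1$ and precompose with the surjection $\PP(\CC\oplus\CC^{m-1})\to S^{2m-2}$ given on unit vectors by $(u,w)\mapsto(|u|^2-|w|^2,2\bar uw)$. In both cases we obtain a polynomial map $z$ from $\PP(\FF^m)$ to the unit sphere of $\FF^{m-1}$ whose image has dimension at least $4$. Multiplying the reflection $1-2zz^*$ by a fixed reflection, we get a nonconstant map $\varphi$ to $L$. The center of $L$ is finite, so $\Ad\varphi$ is nonconstant as well.

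Call two points equivalent if no map $\Ad\varphi$ separates them. This relation is invariant under $\SO(m)$, respectively $\SU(m)$, so it depends only on the distance between the points. Suppose that $x\ne y$ are equivalent. Then all points of the distance sphere through $y$ with center $x$ are equivalent. This sphere is a manifold of positive dimension, so all sufficiently small distances occur between equivalent points. By connectedness all points are equivalent, a contradiction.
\end{proof}

\section{Divergence-free vector fields} \label{s3}

Let $M=G/H$ have dimension $n\ge2$. We denote by $\Diff_0(M,\mu)$ the group of diffeomorphisms that can be joined to the identity by a smooth $\mu$-preserving isotopy.

Let $\Gamma\subseteq\Aut(M)$ be a subgroup. A \emph{velocity} of $\Gamma$ is a vector field $\frac{d}{d\tau}g_\tau|_{\tau=0}$, where $g_\tau\in\Gamma$, $g_0=\mathrm{id}$, and $g_\tau(x)$ is smooth in $(\tau,x)$. Paths can be multiplied and reparametrized, so velocities form a vector space. They are divergence-free by Lemma~\ref{lbasic}~(ii).

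Fix a $\Gamma$-stable vector space $\VV$ of velocities, and let $\LL$ be its closure. If $\xi\in\VV$ is the velocity of $g_\tau$ and $\eta\in\VV$, then
$$
[\xi,\eta]=\lim_{\tau\to0}\frac{g_\tau^*\eta-\eta}{\tau}\in\LL.
$$
Thus $\LL$ is a Lie algebra. Let $\Lambda(\LL)$ be the closed $\RR$-linear span of the bivector fields $\xi\wedge\eta$ with $\xi,\eta\in\LL$. It is stable under Lie derivatives along elements of $\LL$. We call $\LL$ \emph{full} if $\Lambda(\LL)$ contains every smooth bivector field.

\begin{proposition} \label{pcrit}
If $\LL$ is full, then $\LL$ consists of all smooth divergence-free vector fields, $\Gamma$ is infinitely transitive on $M$, and the closure of $\Gamma$ contains $\Diff_0(M,\mu)$.
\end{proposition}

\begin{proof}
Regard $\mu$ as a top form twisted by the orientation sheaf. For a bivector field $w$ define the vector field $\delta w$ by $\iota_{\delta w}\mu=d\,\iota_w\mu$. If $\xi$ and $\eta$ are divergence-free, Cartan's formula gives $\delta(\xi\wedge\eta)=\pm[\xi,\eta]$. Hence $\LL$ contains $\delta w$ for every $w$. By Poincar\'e duality, the twisted de Rham cohomology in degree $n-1$ is $H_1(M,\RR)=0$. So every divergence-free field has the form $\delta w$.

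Let $x_1,\ldots,x_k\in M$ be distinct. Since $n\ge2$, the fields $\delta w$ take arbitrary values at these points. The same is then true of the dense subspace $\VV$. Choose paths $g^1_\tau,\ldots,g^N_\tau$ in $\Gamma$ whose velocities span $\bigoplus_iT_{x_i}M$. The map
$$
(\tau_1,\ldots,\tau_N)\mapsto g^1_{\tau_1}\cdots g^N_{\tau_N}(x_1,\ldots,x_k)
$$
is a submersion at the origin. Thus all $\Gamma$-orbits in the space of $k$-tuples of distinct points are open. This space is connected, so it is a single orbit.

If $\xi$ is the velocity of $g_\tau$, then $(g_{\tau/k})^k\to\exp(\tau\xi)$ in the $C^\infty$-topology. This is the convergence of a consistent one-step method for an ordinary differential equation, applied to the induced actions on jets. By continuous dependence of a flow on its vector field, the closure of $\Gamma$ contains the flows of all elements of $\LL$. Finally, the time-dependent field of a $\mu$-preserving isotopy can be approximated by divergence-free fields that are piecewise constant in time.
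\end{proof}

We verify fullness in two situations. First let $M=M_1\times\cdots\times M_r$ with $r\ge2$, where the $M_i$ are admissible spaces of one group $K$. Let $\pi_i\colon M\to B_i=\prod_{j\ne i}M_j$ be the projection. For $\xi$ in the Lie algebra $\kk$ of $K$, denote by $\xi_i$ the vector field of its action on the $i$th factor.

\begin{lemma} \label{lprod}
If $\LL$ contains $f\xi_i$ for all $i$, all $f\in C^\infty(B_i)$ and all $\xi\in\kk$, then $\LL$ is full.
\end{lemma}

\begin{proof}
Let $i\ne j$. Products of a function on $B_i$ and a function on $B_j$ span a dense subspace of $C^\infty(M)$. So $\Lambda(\LL)$ contains $F\,\xi_i\wedge\eta_j$ for all $F\in C^\infty(M)$ and $\xi,\eta\in\kk$. Take $h\in C^\infty(M_j)$ and $\zeta\in\kk$. The Lie derivative of this bivector field along $h\zeta_i\in\LL$ is
$$
h\,\zeta_i(F)\,\xi_i\wedge\eta_j+hF\,[\zeta_i,\xi_i]\wedge\eta_j-F\,\eta_j(h)\,\xi_i\wedge\zeta_i.
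$$
Hence the last term lies in $\Lambda(\LL)$. The functions $\eta_j(h)$ have no common zero, so they generate the unit ideal of $C^\infty(M)$. Therefore $F\,\xi_i\wedge\zeta_i\in\Lambda(\LL)$ for every $F$. Since the fields $\xi_i$ span all tangent spaces, the lemma follows.
\end{proof}

Next let $M=K$ be $\PSO(m)$ or $\PSU(m)$, with $m$ as in \eqref{range}. We identify $\kk$ with the left-invariant vector fields. For a line $\ell\subset\FF^m$ let $L_\ell$ be the subgroup of $\SO(m)$, respectively $\SU(m)$, that fixes $\ell$ pointwise. Its Lie algebra $\fl_\ell$ is simple. The group $L_\ell$ acts on $K$ by right translations, and the map $\pi_\ell\colon K\to\PP(\FF^m)$, $g\mapsto g\ell$, is invariant.

\begin{lemma} \label{lgroup}
If $\LL$ contains $(f\circ\pi_\ell)\,\xi$ for all lines $\ell$, all $f\in\RR[\PP(\FF^m)]$ and all $\xi\in\fl_\ell$, then $\LL$ is full.
\end{lemma}

\begin{proof}
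Put $d=3$ if $\FF=\RR$ and $d=2$ if $\FF=\CC$. For a $d$-dimensional subspace $E\subset\FF^m$, let $\kk_E\cong\mathfrak{so}(3)$ be the subalgebra of $\kk$ annihilating $E^\perp$. Let $A_E\subseteq\RR[K]$ be the algebra generated by the functions $f\circ\pi_\ell$ with $\ell\subseteq E^\perp$. It is stable under left translations and is annihilated by $\kk_E$. So $[a\xi,a'\xi']=aa'[\xi,\xi']$ for $a,a'\in A_E$ and $\xi,\xi'\in\kk_E$. Since $\kk_E$ is perfect and lies in $\fl_\ell$ for all $\ell\subseteq E^\perp$, we get $A_E\,\kk_E\subseteq\LL$.

Consider pairs $E,E'$ such that $E^\perp$ and $E'^\perp$ span $\FF^m$ and are not orthogonal to each other. Such pairs are dense because $m\ge2d$. Suppose that neither $A_E$ nor $A_{E'}$ separates the classes of two matrices $g$ and $g'$. Then $g^{-1}g'$ preserves every line in $E^\perp$ and in $E'^\perp$, so it is scalar on each of these subspaces. Distinct eigenspaces are orthogonal, so the two scalars agree and $g=g'$ in $K$. By Lemma~\ref{lbasic}~(i), the products $aa'$ with $a\in A_E$ and $a'\in A_{E'}$ span $\RR[K]$.

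Thus $F\,\xi\wedge\eta\in\Lambda(\LL)$ for all $F\in C^\infty(K)$, $\xi\in\kk_E$ and $\eta\in\kk_{E'}$. By continuity this holds for all pairs $E,E'$. It remains to note that the subalgebras $\kk_E$ span $\kk$.
\end{proof}

\section{Main results} \label{s4}

We begin with affine varieties. By a \emph{polynomial circle action} on $M$ we mean an algebraic action of $\SO(2)$ on $X_M$.

\begin{theorem} \label{thom}
Let $M$ be one of the following spaces:
\begin{enumerate}
\item[(a)] a product of at least two admissible spaces of a compact connected simple Lie group with trivial center;
\item[(b)] the group $\PSO(m)$ with $m\ge6$, $m\not\equiv1\pmod8$, or the group $\PSU(m)$ with $m\ge4$, $m\not\equiv1\pmod4$.
\end{enumerate}
Then the following assertions hold.
\begin{enumerate}
\item The group $\Aut(M)$ acts infinitely transitively on $M$.
\item It preserves $\mu$, and its closure contains $\Diff_0(M,\mu)$.
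\item Every divergence-free polynomial vector field on $M$ is a linear combination of generators of polynomial circle actions.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Gamma=\Aut(M)$. Let $\VV$ be the span of the generators of all polynomial circle actions, and let $\LL$ be its closure. Consider the triples $(L,\pi,B)=(K,\pi_i,B_i)$ in case (a) and $(L_\ell,\pi_\ell,\PP(\FF^m))$ in case (b). By Lemmas~\ref{ladm} and~\ref{lhopf}, $B$ is separated by $L$.

The space $\{v\in C^\infty(B,\fl):\widetilde v\in\LL\}$ is closed, and by \eqref{conj} it is stable under all $\Ad\varphi$. It contains the constant maps, since $\fl$ is spanned by generators of circle subgroups. By Lemma~\ref{lgauge} it equals $C^\infty(B,\fl)$. So $\LL$ is full by Lemma~\ref{lprod} or Lemma~\ref{lgroup}. Now (1) and (2) follow from Proposition~\ref{pcrit} and Lemma~\ref{lbasic}~(ii). The space $\VV$ is stable under translations and dense among divergence-free fields, so (3) follows from \eqref{pw}.
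\end{proof}

Assertion (3) gives transitivity on non-real points as well.

\begin{corollary}
For $M$ as in Theorem~\ref{thom}, every bijection between finite sets of closed points of the scheme $X_M$ that preserves their degrees over $\RR$ is induced by an automorphism.
\end{corollary}

\begin{proof}
Consider tuples $(x_1,\ldots,x_a,z_1,\ldots,z_b)$ with $x_i\in M$ and $z_j\in X_M(\CC)\setminus M$ such that all points $x_i,z_j,\bar z_j$ are distinct. They form a connected manifold, because the excluded subsets of $M^a\times X_M(\CC)^b$ have real codimension at least $2$. By the Chinese Remainder Theorem, a real polynomial bivector field $w$ can have arbitrary $1$-jets at the points $x_i$ and $z_j$. So the divergence-free polynomial fields $\delta w$ take arbitrary values there. By assertion (3), the generators of circle actions span every tangent space of our manifold of tuples. As in Proposition~\ref{pcrit}, all orbits are open, so there is only one.
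\end{proof}

To destroy all circle actions we will remove some curves without real points. The next lemma supplies shears that survive this operation. Its sum of squares argument is familiar from quantum signal processing \cite{LYC}. We identify $\RR^3$ with the imaginary quaternions and let $Q$ be the complex affine quadric with real locus $S^2$.

\begin{lemma} \label{lconic}
Let $e\in S^2$ and $c\in\CC\setminus\RR$. There is a smooth path $\kappa_\tau$ in $\Pol(S^2,\SO(3))$ with $\kappa_0=1$ such that
\begin{enumerate}
\item[(i)] the complexification of every $\kappa_\tau$ equals $1$ on $\{x\in Q:\langle x,e\rangle=c\}$;
\item[(ii)] $\frac{d}{d\tau}\kappa_\tau(x)|_{\tau=0}\ne0$ for all $x\in S^2\setminus\{\pm e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=te+y$ with $y\perp e$, so that $|y|^2=1-t^2$. Put $q(t)=(t-c)(t-\bar c)$. For small $\varepsilon>0$ the real polynomial $1-\varepsilon^2(1-t^2)q(t)^2$ is positive on $\RR$. Hence it equals $a(t)^2+b(t)^2$ with $a,b\in\RR[t]$. Then
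$$
\psi(x)=a(t)+b(t)e+\varepsilon q(t)y
$$
is a polynomial map from $S^2$ to the unit quaternions. Let $\kappa_\tau$ be the image in $\SO(3)$ of the commutator $\psi\exp(\tau e)\psi^{-1}\exp(-\tau e)$. At the complex points with $t=c$, the quaternion $\psi$ commutes with $e$. This proves (i). The derivative of the commutator at $\tau=0$ is $\psi e\psi^{-1}-e$. At a real point it vanishes only if $q(t)y=0$, that is, if $x=\pm e$.
\end{proof}

\begin{theorem} \label{tmain}
For every $n\ge4$ there is a smooth geometrically irreducible quasiaffine real variety $X$ of dimension $n$ with the following properties.
\begin{enumerate}
\item The real locus $M=X(\RR)$ is a compact connected manifold of dimension $n$. For $n=4$ it is $S^2\times S^2$.
\item The group $\Aut(X)$ acts infinitely transitively on $M$, and its closure contains $\Diff_0(M,\mu)$.
\item Every locally finite automorphism of $X$ has finite order. In particular, $X$ admits no nontrivial action of a connected real algebraic group.
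\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=M_1\times\cdots\times M_r$ have dimension $n$, where $r\ge2$ and every $M_i$ is $S^2$ or $\SO(3)$. We will take for $X$ an open subset of $X_M$.

\smallskip

\emph{Step 1: construction.} Let $e_0,e_1,e_2$ be an orthonormal basis of $\RR^3$. For $x\in S^2$ let $h(x)$ be the image of $e_0$ under the rotation through the angle $\pi/6$ about the axis $x$. The map $h$ is polynomial, and its image is the spherical cap of radius $\pi/6$ around $e_0$. Put $h_i=h$ if $M_i=S^2$, and $h_i(g)=h(ge_0)$ if $M_i=\SO(3)$. Then $h_i(M_i)$ misses $\pm e_1$ and $\pm e_2$, while the complexified map $h_i\colon X_{M_i}(\CC)\to Q$ is dominant.

The conditions $p_0\ne0$ and $p_1,p_2\notin\RR$ define a Zariski dense set of points $p=(p_0,p_1,p_2)\in Q$. By generic smoothness we can choose such a point $p$ and a point $P=(P_1,\ldots,P_r)\in X_M(\CC)$ with $h_i(P_i)=p$ and $h_i$ smooth at $P_i$ for all $i$. For $k=1,2$ put
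$$
W_k=\{x\in X_M(\CC):\ \langle h_i(x_i),e_k\rangle=p_k\ \text{ for } i=1,\ldots,r\}.
$$
These subvarieties have no real points. Since $p_0\ne0$, the last two coordinates are local coordinates on $Q$ at $p$. So the $2r$ equations above have independent differentials at $P$. Hence $W_1$ and $W_2$ are smooth at $P$ of dimension $n-r\ge2$, and
$$
T_PW_1+T_PW_2=T_PX_M(\CC).
$$

Every nonzero vector $v\in T_PW_k$ is tangent to a closed irreducible curve in $W_k$ that is smooth at $P$ and has geometric genus at least $3$. Indeed, choose a morphism $W_k\to\CC^{n-r}$ that is \'etale at $P$. Take a smooth plane quartic of genus $3$ through the image of $P$ and tangent to the image of $v$. The component of its preimage through $P$ dominates the quartic and is the required curve.

Choose finitely many such curves whose tangent lines span $T_PX_M(\CC)$. Let $Z$ be the union of these curves and their complex conjugates. It is defined over $\RR$ and has no real points. We put
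$$
X=X_M\setminus Z.
$$
Then $X(\RR)=M$, which proves (1). As $Z$ has codimension at least $2$, we have $\RR[X]=\RR[M]$. Thus $\Aut(X)$ is the stabilizer of $Z$ in $\Aut(M)$.

\smallskip

\emph{Step 2: locally finite automorphisms.} Let $g\in\Aut(X)$ be locally finite. It permutes the complex components of $Z$, and each of them has a finite automorphism group. So some positive power $g'$ of $g$ fixes $Z$ pointwise. In particular, $g'$ fixes $P$ and acts trivially on the tangent space at $P$.

The automorphism $g'$ preserves the supremum norm on $\RR[M]$. An isometry of a finite dimensional normed space is diagonalizable over $\CC$. Hence the algebra $R=\RR[M]\otimes\CC$ is spanned by eigenvectors of $g'$. On the other hand, if $\mathfrak m\subset R$ is the ideal of $P$, then $g'$ acts unipotently on every quotient $R/\mathfrak m^j$. So it acts trivially on these quotients. Since $R$ is a Noetherian domain, $\bigcap_j\mathfrak m^j=0$. Therefore $g'=\mathrm{id}$, and $g$ has finite order.

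An algebraic group acts on $\RR[X]$ by locally finite automorphisms, and a real algebraic group of positive dimension has a real point of infinite order. This proves (3).

\smallskip

\emph{Step 3: transitivity.} Fix $i$. For $k=1,2$ let $\NN_k$ be the set of maps in $\Pol(B_i,\SO(3))$ whose complexification equals $1$ on $\pi_i(W_k)$. This is a normal subgroup. If $\varphi$ belongs to $\NN=\NN_1\cap\NN_2$, then the shear $s_\varphi$ fixes $W_1\cup W_2$ pointwise. Being real, it fixes the conjugate subvarieties too. Hence $s_\varphi\in\Aut(X)$.

Choose $j\ne i$. Apply Lemma~\ref{lconic} with $e=e_k$ and $c=p_k$, and compose the resulting maps with $B_i\to M_j\xrightarrow{h_j}S^2$. We get a smooth path $\kappa^k_\tau$ in $\NN_k$. Its derivative at $\tau=0$ vanishes nowhere on $B_i$, because $h_j(M_j)$ misses $\pm e_k$.

Let $V\subseteq C^\infty(B_i,\mathfrak{so}(3))$ be the space of derivatives at $\tau=0$ of smooth paths in $\NN$ through the identity. Since $\NN$ is normal, $V$ is stable under $\Ad\varphi$ for all $\varphi\in\Pol(B_i,\SO(3))$. We claim that its elements have no common zero. Take $b\in B_i$, and let $\xi\ne0$ be the derivative of $\kappa^2_\tau(b)$ at $\tau=0$. The values at $b$ of the elements of $\NN_1$ form a normal subgroup of $\SO(3)$. It contains all $\kappa^1_\tau(b)$, so it is nontrivial, and hence it is the whole of the simple group $\SO(3)$. Choose $\varphi\in\NN_1$ with $\Ad(\varphi(b))\xi\ne\xi$. The path $\varphi\kappa^2_\tau\varphi^{-1}(\kappa^2_\tau)^{-1}$ lies in $\NN_1\cap\NN_2$, and its derivative at $b$ is $\Ad(\varphi(b))\xi-\xi\ne0$. This proves the claim.

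By Lemmas~\ref{lgauge} and~\ref{ladm}, $V$ is dense. Let $\LL$ be the closure of the space of all velocities of $\Gamma=\Aut(X)$. We have shown that it contains $f\xi_i$ for all $i$, all $f\in C^\infty(B_i)$ and all $\xi\in\mathfrak{so}(3)$. By Lemma~\ref{lprod} it is full, and Proposition~\ref{pcrit} gives (2).
\end{proof}

\section{Concluding remarks and questions} \label{s5}

\begin{remark}
Totaro \cite{To} conjectured that the polynomial automorphism group of a compact simple Lie group is a finite extension of the group of left and right translations. For the groups in Theorem~\ref{thom}~(b), this already fails because of the shears given by Lemma~\ref{lhopf}. We do not claim that the range \eqref{range} is the largest possible.
\end{remark}

The proof of Theorem~\ref{tmain} shows where the ground field matters. Fixing the curves $Z$ excludes semisimple automorphisms over any field of characteristic zero. Over $\CC$ a large group generated by $\GG_a$-actions remains \cite{FKZ}. Over $\RR$ compactness excludes unipotent automorphisms too, but the commutators of Lemma~\ref{lconic} are not affected. Removing curves makes $X$ strictly quasiaffine, which leads to the first question.

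\begin{problem}
Can the smooth variety in Theorem~\ref{tmain} be chosen affine? Is there an example of dimension $3$?
\end{problem}

In all our examples the real locus is diffeomorphic to a homogeneous space. We do not know whether this reflects a topological restriction.

\begin{problem}
Which closed manifolds are real loci of smooth affine varieties whose automorphism group is infinitely transitive on real points? Must the fundamental group be finite?
\end{problem}

\end{document}
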